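\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccl}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the complexity bounds\\ for the Riemann mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the upper and lower bounds of Binder, Braverman and
Yampolsky for the complexity of the Riemann mapping. The upper bound, with
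linear instead of quadratic space, needs neither a lattice approximation nor a
derandomization theorem. The lower bound takes one application of the maximum
principle.
\end{abstract}

\section{Introduction}

\subsection{Foreword}
Binder, Braverman and Yampolsky \cite{BBY} showed that $n$ digits of the Riemann
map of a planar domain can be found in space $O(n^2)$ and time $2^{O(n)}$, and
that finding them is $\ccl{\#P}$-hard. We reprove both results from textbook
complex analysis. Our main tool is a random walk which preserves the averages of
harmonic functions exactly, and which approaches the boundary using only $O(n)$
random bits in total. One can therefore try all values of these bits. The map is
then read off from the averages of $\log|z|$ and $1/z$ at the end of the walk.

\subsection{Background in computational complexity theory}
Only definitions are needed; see \cite{Pap}. A function in $\ccl{\#P}$ counts the
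accepting paths of a nondeterministic polynomial-time machine. Counting the
satisfying assignments of a formula, $\#\mathit{SAT}$, is complete for this
class. An $\ccl{AC^0}$ reduction uses circuits of constant depth, polynomial size
and unbounded fan-in. The problem $\mathrm{MAJ}_M$ asks whether more than half of
$M$ given bits are ones.

\subsection{Computational complexity of sets}\label{sec:sets}
Throughout, $\Om\subset\C$ is a bounded simply-connected domain and
$d(z)=\dist(z,\partial\Om)$. We use the model of \cite{BBY}. A \emph{query of
level $j\ge0$} is a point $p\in2^{-j}\Z^2$, and an \emph{oracle} for
$\partial\Om$ is a $\{0,1\}$-valued function of the query which equals
\begin{equation}\label{eq:oracle}
1\ \text{ if }d(p)<2^{-j},\qquad 0\ \text{ if }d(p)\ge2\cdot2^{-j}.
\end{equation}
The complexity of $\partial\Om$ is that of such a function. A \emph{picture with
pixel size $2^{-k}$} records the answers of level $k$. It also settles every query
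$p$ of level $j\le k-2$: answer $1$ when the picture has a $1$ within
$\frac54 2^{-j}$ of $p$. Input points are given by their binary digits.

\subsection{Background in complex analysis}
Fix $w_0\in\Om$, and let $\phi:\Om\to\D$ be the Riemann map with $\phi(w_0)=0$ and
$\phi'(w_0)>0$. The \emph{conformal radius} is $r=r(\Om,w_0)=1/\phi'(w_0)$. Since
$\phi$ is a homeomorphism, $|\phi|\to1$ at $\partial\Om$.

We quote Koebe's one-quarter and growth theorems \cite[Chapter 2]{Dur}: if $f$ is
univalent in $\D$, then
\[
f(\D)\supset B\bigl(f(0),\tfrac14|f'(0)|\bigr)\qquad\text{and}\qquad
|f(\zeta)-f(0)|\le\frac{|f'(0)|\,|\zeta|}{(1-|\zeta|)^2}.
\]
For $z\in\Om$ put $\psi_z=(\phi-\phi(z))/(1-\overline{\phi(z)}\phi)$. Schwarz's
lemma for $\psi_z$ on $B(z,d(z))$ and Koebe's theorems for $\psi_z^{-1}$ give
\begin{equation}\label{eq:koebe}
|\zeta|\le\frac{|z'-z|}{d(z)}\le\frac{4|\zeta|}{(1-|\zeta|)^2},
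\qquad\text{where }z'\in\Om,\ \zeta=\psi_z(z').
\end{equation}

\subsection{Results}
Section \ref{sec:up} proves the upper bounds. The first is the main upper bound
of \cite{BBY}, where the space bounds are $Cn^2$ and $Cn^{\max(a,2)}$.

\begin{thm}\label{thm:ub}
There is a deterministic algorithm which, given $n$, an oracle for $\partial\Om$
and points $w_0,w\in\Om$, computes $|\phi(w)|$ within $2^{-n}$. It also computes
$\phi(w)$ within $2^{-n}$ if $|\phi(w)|<1-2^{-n}$. It uses space $Cn$, time
$C2^{O(n)}$ and queries of level at most $4n+C$, where $C$ depends only on
$\diam\Om$ and $d(w_0)$.

Consequently, if $\partial\Om$ is computable in space $n^a$ and time $2^{O(n^a)}$
with $a\ge1$, then $\phi$ is computable, in the same sense, in space $O(n^a)$ and
time $2^{O(n^a)}$.
\end{thm}

Next, let the boundary be given explicitly, with $\diam\Om$ and $1/d(w_0)$ bounded
by a fixed constant.

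\begin{thm}\label{thm:ubsm}
Let $N=2^k$. The following can be done deterministically in space $O(k)$ and time
polynomial in $N$.
\begin{itemize}
\item[(a)] From a picture of $\partial\Om$ with pixel size $1/N$, compute
$|\phi(w)|$ within $O(N^{-1/2})$ and $\phi(w)$ within
$O\bigl(N^{-1/2}/(1-|\phi(w)|)\bigr)$.
\item[(b)] Compute $|\phi(w)|$ within $1/N$, and $\phi(w)$ within $1/N$ if
$|\phi(w)|<1-1/N$, from either of two inputs: a picture with pixel size a small
constant times $N^{-4}$; or $O(N^2)$ closed pixels of size $1/N$ which bound $\Om$
exactly, meaning that $\Om$ is a component of their complement.
\end{itemize}
\end{thm}

In \cite{BBY} the accuracy of (b) is stated, in randomized space $O(k)$, for pixels
of size $1/N$. That statement has to be read in one of the two ways given in (b).
If pixels of size $1/N$ only approximate $\partial\Om$, then no algorithm can
improve on the error $N^{-1/2}$; see Remark \ref{rem:sharp}.

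Section \ref{sec:low} proves the two lower bounds of \cite{BBY}.

\begin{thm}\label{thm:lb}
Let $A$ be an algorithm which, given $n$ and a domain $\Om\ni0$ with $d(0)>1/2$ and
linear-time computable boundary, returns the first $20n$ binary digits of
$r(\Om,0)$. Then one call to $A$, with linear overhead, solves $\#\mathit{SAT}$ for
a formula in $n$ variables. Thus computing the conformal radius is
$\ccl{\#P}$-hard.
\end{thm}

We use the domains of \cite{BBY}, and ``linear time'' has the meaning it has for
them there: a query of level $j$ costs one access to the formula and a bounded
number of arithmetic and trigonometric operations on $O(n+j)$ digits. Counted in
bit operations this cost is polynomial, which is all that $\ccl{\#P}$-hardness
requires.

\begin{thm}\label{thm:lbsm}
Let $\mathrm{CONF}(N,N^c)$ be the problem of finding $r(\Om,0)$ within $N^{-c}$
from a picture of $\partial\Om$ with pixel size $1/N$. For each $0<c<1/2$, majority
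is $\ccl{AC^0}$ reducible to this problem.
\end{thm}

\subsection{Comparison with known results}
The upper bound of \cite{BBY} rests on a rate of convergence for lattice Dirichlet
problems and on Nisan's derandomization theorem \cite{Nis}. The map is recovered
from auxiliary Dirichlet problems in $\Om$ with tiny disks removed, through
distortion estimates and hyperbolic trigonometry. Rettinger \cite{Ret} uses the same
reduction. Binder and Braverman \cite{BB07} derandomized Euclidean random walks and
solved the Dirichlet problem in space $O(n\sqrt{\log n})$. Rettinger lowered the
bound for the Riemann map to $\ccl{\#P}$. For this we rely on the account in
\cite[Theorem 3.3]{RY}, according to which it is derived from \cite{BB07}. The
recently announced equality $\ccl{L}=\ccl{BPL}$ \cite{OAI} offers a route to linear
space through general derandomization. Our contribution is a proof that uses none
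of these results; it gives the $\ccl{\#P}$ bound too (Remark \ref{rem:count}).

Several ingredients are old. The walk is a variant of Muller's walk on spheres
\cite{Mul}, whose logarithmic convergence in the plane is known \cite{BB12}. Turning
a disk packing into a discrete mean value formula is Wolff's idea \cite{Wol}, and
revealing random digits only when they are needed is standard \cite{KY}. What we add
is the observation that a dyadic Wolff packing makes an exact step of the walk cost
$O(1)$ random bits. Of the two functions in Lemma \ref{lem:formula}, one is the
regular part of Green's function. The other is, up to a factor, its derivative in
the pole, which replaces the small displacement of the pole in \cite{BBY}.

For the lower bounds, the domains and the reductions are from \cite{BBY}. There the
conformal radius is estimated by induction on the number of bumps, using explicit
maps, harmonic measure, reflection and distortion. We treat all bumps at once by
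comparison with a sum of Poisson kernels, as Hadamard's variational formula suggests.

\section{Computing the uniformization in linear space}\label{sec:up}

After a translation and a scaling by a power of two, we may assume that
\[
w_0=0,\qquad B(0,2\delta)\subset\Om\subset\D
\]
for a known dyadic $\delta>0$.\footnote{To find the scale and $\delta$, inspect ever
larger and finer pictures until one certifies that $\partial\Om$ avoids a small disk
and a large circle centered at $w_0$, and has a point inside that circle. Being
connected, $\partial\Om$ then lies inside the circle. The cost of this search, and of
answering a query of one of the new coarse levels as in \S\ref{sec:sets}, depends only
on $\diam\Om$ and $d(w_0)$. The translation of the grids affects nothing below.}
The letter $C$ denotes constants depending only on $\delta$. The maximum principle for
$z/\phi$ and $\phi/z$ gives
\begin{equation}\label{eq:size}
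|z|\le|\phi(z)|\le|z|/(2\delta),\qquad 2\delta\le r\le1.
\end{equation}
We measure closeness to the boundary by $s(z)=1-|\phi(z)|^2$. Taking $z'=0$ in
\eqref{eq:koebe} and using \eqref{eq:size}, we get $(1-|\phi(z)|)^2\le2d(z)/\delta$.
Hence
\begin{equation}\label{eq:sqrt}
s(z)\le C\sqrt{d(z)}.
\end{equation}

\subsection{A discrete mean value property}

\begin{lem}\label{lem:step}
There is a procedure which reads fair random bits, halts almost surely, and outputs
a point $\xi\in\D$ such that:
\begin{itemize}
\item[(i)] $\EE|\xi|^2>0$, and $\EE u(\xi)=u(0)$ for every $u$ harmonic near
$\overline\D$;
\item[(ii)] for some integer $K$ and every $T\ge1$, the probability that $T$
consecutive runs read more than $KT$ bits is at most $2^{-T}$;
\item[(iii)] processing $b$ bits takes space $O(b)$ and time polynomial in $b$, and an
output produced from them lies in $2^{-b}\Z^2$.
\end{itemize}
\end{lem}

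\begin{proof}
A \emph{round} starts from a closed square, with inscribed disk $D$. Use two bits to
pass to one of the four quarters of the square, and repeat until the current square
misses the circle $\partial D$. The round is \emph{won} if this final square lies in
$D$.

The procedure plays a round on $[-1,1]^2$. If it loses, it outputs $0$. If it wins, it
keeps playing, each round starting from the final square of the previous one, until it
wins again. It then outputs the center of the disk of that last round.

An inscribed circle meets $O(2^j)$ of the $4^j$ subsquares of generation $j$. So the
number $J$ of subdivisions in a round satisfies $\PP[J>j]=O(2^{-j})$, and
$\EE2^{J/2}<\infty$. Up to similarity the rounds are independent and identically
distributed, and each is won with probability $\pi/4$. In particular the procedure
halts almost surely.

(i) Regard the bits as the digits of a uniform point $X\in[-1,1]^2$, and ignore null
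sets. The first round is won exactly when $X\in\D$. Let $D_1,D_2,\dots$ be the disks in
which the second win can occur, and let $c_i\ne0$ be their centers. All points of the
square circumscribed about $D_i$ have the same history until that square is reached.
So the procedure ends with $D_i$ exactly when $X\in D_i$. Thus the $D_i$ partition
$\D$, and by the mean value property
\[
\sum_i\area(D_i)\,u(c_i)=\int_\D u=\pi u(0).
\]
Therefore $\EE u(\xi)=(1-\frac\pi4)u(0)+\frac\pi4u(0)=u(0)$, and
$\PP[\xi\ne0]=\pi/4$.

(ii) A run ends no later than its second win, so $2T$ wins complete $T$ runs. Let $W$
and $B$ be the numbers of wins and of bits in the first $8T$ rounds. Markov's
inequality for $2^{-W}$ and $2^{B/4}$ gives
\[
\PP[W<2T]\le4^T(1-\pi/8)^{8T},\qquad
\PP[B>KT]\le2^{-KT/4}\bigl(\EE2^{J/2}\bigr)^{8T}.
\]
For large $K$ both bounds are at most $4^{-T}$.

(iii) Only one square and one disk are stored, and their coordinates lie in
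$2^{-b}\Z$. Each test compares the squared radius of the disk with the least and
greatest squared distances from its center to the square.
\end{proof}

\subsection{The random walk}

Fix a finest level $m\ge1$. Given $z\in\Om$, query the oracle for $j=0,\dots,m$ at a
point of level $j$ within $\frac34 2^{-j}$ of $z$, chosen by a fixed rule. Since
$\frac34>\frac1{\sqrt2}$, such points can be found from $m+O(1)$ digits of $z$. By
\eqref{eq:oracle}, the answer $0$ implies $d(z)\ge2^{-j-2}$, and the answer $1$ implies
$d(z)<3\cdot2^{-j}$. Put $\rho(z)=2^{-j-3}$ for the first $j$ with answer $0$, and
$\rho(z)=0$ if there is none. As $d(z)\le1$, we have
\begin{equation}\label{eq:rho}
\text{either}\quad\frac{d(z)}{48}\le\rho(z)\le\frac{d(z)}2,\qquad
\text{or}\quad\rho(z)=0\ \text{ and }\ d(z)<3\cdot2^{-m}.
\end{equation}
With independent outputs $\xi_t$ of Lemma \ref{lem:step}, define
\[
Z_0=w,\qquad Z_{t+1}=Z_t+\rho(Z_t)\,\xi_t.
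\]
The walk stays in $\Om$, and Lemma \ref{lem:step}(i) shows that
\begin{equation}\label{eq:mean}
\EE u(Z_T)=u(w)\quad\text{for every bounded harmonic $u$ on $\Om$ and every $T$.}
\end{equation}

\begin{lem}\label{lem:exit}
There is an absolute constant $\theta<1$ such that
$\EE s(Z_T)\le\theta^T+C2^{-m/2}$.
\end{lem}

\begin{proof}
Consider a step $z'=z+\rho(z)\xi$ with $\rho(z)>0$, and put $\zeta=\psi_z(z')$. By
\eqref{eq:koebe} and \eqref{eq:rho}, first $|\zeta|\le1/2$, and then
$|\zeta|\ge|\xi|/768$. Since
$\phi(z')=(\phi(z)+\zeta)/(1+\overline{\phi(z)}\zeta)$,
\[
Y:=\log\frac{s(z')}{s(z)}=\log(1-|\zeta|^2)-2\log\bigl|1+\overline{\phi(z)}\zeta\bigr|,
\qquad |Y|\le\log3.
\]
The last term of $Y$ is harmonic in $z'$ and vanishes at $z'=z$, so its mean is zero.
Hence $\EE Y\le-\EE|\zeta|^2\le-c$, where $c=\EE|\xi|^2/768^2>0$. Put $\alpha=c/4$.
From $e^x\le1+x+x^2$ for $|x|\le1$ we obtain
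\[
\EE e^{\alpha Y}\le1-\alpha c+2\alpha^2=1-c^2/8=:\theta.
\]
Let $V=s^\alpha$ where $\rho>0$, and $V=0$ where $\rho=0$. The walk never leaves a
point with $\rho=0$, so $\EE V(Z_{t+1})\le\theta\,\EE V(Z_t)$, and
$\EE V(Z_T)\le\theta^T$. Finally, $s\le V+C2^{-m/2}$ everywhere, by \eqref{eq:sqrt}
and \eqref{eq:rho}.
\end{proof}

\subsection{The Riemann map}

Define
\[
U(z)=\log\Bigl|\frac z{\phi(z)}\Bigr|,\qquad
H(z)=\frac1z-\frac{s(z)}{r\phi(z)}
=\Bigl(\frac1z-\frac1{r\phi(z)}\Bigr)+\frac{\overline{\phi(z)}}r .
\]
Since $r\phi(z)=z+O(z^2)$, the singularities at $0$ are removable, and both functions
are harmonic in $\Om$. Their values at $w$ determine $\phi(w)$. Indeed,
$q=1-wH(w)$ equals $w/\phi(w)$ times the positive number $s(w)/r$. With
\eqref{eq:size}, this gives
\begin{equation}\label{eq:phi}
|\phi(w)|=|w|e^{-U(w)},\qquad
\phi(w)=we^{-U(w)}\frac{\overline q}{|q|},\qquad |q|\ge2\delta\,s(w).
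\end{equation}

The boundary values of $U$ and $H$ are $\log|z|$ and $1/z$. We cut these off near $0$
by setting
\[
F(z)=\bigl(\log\ell,\ \overline z/\ell^2\bigr),\qquad \ell=\max(|z|,\delta).
\]
This explicit function is bounded and Lipschitz on $\D$.

\begin{lem}\label{lem:formula}
On $\Om$ we have $|(U,H)-F|\le Cs$. In particular, $U$ and $H$ are bounded.
\end{lem}

\begin{proof}
If $|z|\ge\delta$, then $|\phi|\ge\delta$, and the two components of the difference
have moduli $\log(1/|\phi|)\le s/\delta$ and $s/(r|\phi|)\le s/\delta^2$. By the maximum
principle, $|U|$ and $|H|$ are then at most $C$ in $|z|\le\delta$ as well. There
$s\ge3/4$ by \eqref{eq:size}, so the estimate holds in that disk too.
\end{proof}

\begin{prop}\label{prop:alg}
With queries of level at most $m$, in space $Cm$ and time $C2^{O(m)}$, one can
deterministically compute $|\phi(w)|$ within $C2^{-m/2}$, and $\phi(w)$ within
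$C2^{-m/2}/(1-|\phi(w)|)$.
\end{prop}

\begin{proof}
Choose $T=O(m)$ with $T\ge m$ and $\theta^T\le2^{-m}$. By \eqref{eq:mean} and Lemmas
\ref{lem:formula} and \ref{lem:exit},
\[
\bigl|(U(w),H(w))-\EE F(Z_T)\bigr|\le C\,\EE s(Z_T)\le C2^{-m/2}.
\]
The algorithm goes through all strings of $KT$ bits. With each string it runs the walk
for $T$ steps and adds $F(Z_T)$, computed within $2^{-m}$, to a running sum. If the
string is exhausted too early, it adds nothing. By Lemma \ref{lem:step}(ii), the sum
divided by $2^{KT}$ is within $2^{-m}+C2^{-T}$ of $\EE F(Z_T)$.

We now know $U(w)$ and $q$ within $C2^{-m/2}$, and we substitute them into
\eqref{eq:phi}. An error $\eta$ in $q$ changes $\overline q/|q|$ by at most
$2\eta/|q|$ (read $0/0$ as $0$). This gives the stated accuracy.

The displacement $Z_t-w$ lies in $2^{-m-3-KT}\Z^2$ and has modulus at most $2$, so it
is stored exactly in $O(m)$ bits. The string, the sum and the required digits of $w$
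take at most $Cm$ bits. Schoolbook arithmetic, bisection for square roots, and power
series for $\log$ and $\exp$ on fixed compact intervals all work in linear space and
polynomial time. So each of the $2^{KT}$ strings is processed in polynomial time, and
the same space is reused for all of them.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ub} and \ref{thm:ubsm}]
For Theorem \ref{thm:ub}, apply Proposition \ref{prop:alg} with $m=4n+C'$, where $C'$ is
large enough in terms of $\delta$. For its last assertion, answer each query by running
the machine for $\partial\Om$, reusing its space.

For Theorem \ref{thm:ubsm}(a), take $m=k-2$ and answer the queries by scanning the
picture as in \S\ref{sec:sets}. For (b), take $m=4k+C'$. A fine picture again answers
all queries. If instead the pixels bound $\Om$ exactly, then for $z\in\Om$ the number
$d(z)$ is the distance to the nearest pixel. One scan finds it to $m+O(1)$ digits, and
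so provides $\rho(z)\in\{0,2^{-3},\dots,2^{-m-3}\}$ satisfying \eqref{eq:rho}. This was
the only use of the oracle.
\end{proof}

\begin{rem}\label{rem:count}
After a shift and a scaling, the real coordinates of each summand above are nonnegative
integers computed in polynomial time. Their sums are therefore $\ccl{\#P}$ functions
relative to the oracle, and $\phi(w)$ is obtained from them in polynomial time.
\end{rem}

\begin{rem}\label{rem:sharp}
The error $N^{-1/2}$ for $|\phi(w)|$ in Theorem \ref{thm:ubsm}(a) is optimal. For
$t=\frac12$ and $t=\frac12+\frac1N$ the domains $\D\setminus[t,1)$ share a picture with
pixel size $1/N$: answer $1$ at distance less than $1/N$ from the larger boundary. The
function $\kappa(z)=z/(1+z)^2$ maps $\D\setminus[t,1)$ onto
$\C\setminus[\kappa(t),\infty)$. So the Riemann maps $\phi_t$ based at $0$ satisfy
$4\kappa\circ\phi_t=\kappa/\kappa(t)$, that is,
\[
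\Bigl(\frac{1-\phi_t(w)}{1+\phi_t(w)}\Bigr)^2=1-\frac{\kappa(w)}{\kappa(t)}.
\]
At $w=\frac12-\frac1N$ this gives $1-\phi_t(w)\sim\sqrt{8(t-w)/3}$ as $N\to\infty$. The
difference between the two values is thus of order $N^{-1/2}$.
\end{rem}

\section{Lower bounds on the complexity of uniformization}\label{sec:low}

Let $n\ge1$ and $0<\eps\le2^{-3n}$. For a set $L\subset\{0,\dots,2^n-1\}$ with $k$
elements, put
\[
\Om_L=\D\setminus\bigcup_{l\in L}\overline{B(\zeta_l,\eps)},\qquad
\zeta_l=e^{2\pi il/2^n}.
\]
The points $\zeta_l$ are at least $4\cdot2^{-n}$ apart. So the removed bumps are
disjoint, $\Om_L$ is simply-connected, and $d(0)\ge1-\eps>1/2$.

\begin{thm}\label{thm:main}
We have $\bigl|r(\Om_L,0)-1+\tfrac12k\eps^2\bigr|\le2k\eps^3$.
\end{thm}

For $\eps=2^{-10n}$ the right side is less than $\frac1{10}2^{-20n}$. This is
\cite[Theorem 3.1]{BBY}, now for every $n\ge1$.

\begin{proof}
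The harmonic function $g=\log|\phi(z)/z|$ on $\Om_L$ has boundary values $\log(1/|z|)$,
and $r=e^{-g(0)}$. Compare it with the harmonic function
\[
v(z)=\frac{\eps^2}2\sum_{l\in L}\frac{1-|z|^2}{|z-\zeta_l|^2}.
\]
Both vanish on the part of $\partial\Om_L$ in the unit circle. On the boundary arc
$|z-\zeta_l|=\eps$, put $x=1-|z|^2\in[0,2\eps]$. The $l$-th term of $v$ equals $x/2$,
and the other terms add up to at most $k\,2^{2n}\eps^2x/2\le\eps x/2$. Also
$g=-\frac12\log(1-x)$ lies between $x/2$ and $x/(2-2x)\le(1+3\eps)x/2$. Hence
\[
(1-\eps)\,v\le g\le(1+3\eps)\,v
\]
on $\partial\Om_L$, and by the maximum principle also at $0$, where $v=k\eps^2/2$. Thus
$|g(0)-k\eps^2/2|\le\frac32k\eps^3$ and $0\le g(0)\le k\eps^2$. It remains to note that
$0\le r-1+g(0)\le g(0)^2/2\le\frac12k\eps^3$, because $k\eps\le1$.
\end{proof}

From now on let $\eps=2^{-8n}$. If $|\tilde r-r(\Om_L,0)|\le2^{-20n}$, then Theorem
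\ref{thm:main} gives
\begin{equation}\label{eq:count}
\bigl|2^{16n+1}(1-\tilde r)-k\bigr|\le2^{1-4n}+2^{2-7n}<\tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $L$ be the set of satisfying assignments of the formula, read as integers. Consider
a query $p$ of level $j$. If $2^{-j}\ge4\eps$, compare $\bigl||p|-1\bigr|$ with
$\frac32 2^{-j}$. This satisfies \eqref{eq:oracle}, since $\partial\Om_L$ is within
Hausdorff distance $\eps$ of the unit circle. If $2^{-j}<4\eps$, then
$B(p,2\cdot2^{-j})$ can meet only the bump at the nearest $\zeta_l$. One evaluation of the
formula tells whether that bump is present, and it remains to estimate the distance from
$p$ to at most two circular arcs. So $\Om_L$ is an admissible input for $A$. By
\eqref{eq:count}, a subtraction, a shift and a rounding turn the output of $A$ into $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lbsm}]
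Given $M\ge2$ bits, let $n=\lceil\log_2M\rceil$, and let $L$ be the set of positions of
the ones. The number $N=2^{\lceil20n/c\rceil}$ is polynomial in $M$. Take the picture of
$\partial\Om_L$ which has a $1$ at $p$ exactly when $d(p)<1/N$. Each of its $O(N^2)$
entries depends on at most one bump, so it is a constant, an input bit or the negation of
an input bit. A solution of $\mathrm{CONF}(N,N^c)$ is a number $\tilde r$ within
$2^{-20n}$ of $r(\Om_L,0)$. By \eqref{eq:count}, the ones form a majority exactly when
$2^{16n+1}(1-\tilde r)>\lfloor M/2\rfloor+\frac12$. This compares $\tilde r$ with a fixed
binary number, which can be done in $\ccl{AC^0}$.
\end{proof}

\end{document}
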